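\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\bP}{\mathbb P}
\newcommand{\rR}{\mathrm R}
\newcommand{\rL}{\mathrm L}
\newcommand{\rH}{\mathrm H}
\newcommand{\rC}{\mathrm C}
\newcommand{\bh}{\mathbf h}
\newcommand{\be}{\mathbf e}
\newcommand{\ff}{\mathbf f}
\newcommand{\cT}{\mathcal T}
\newcommand{\cH}{\mathcal H}
\newcommand{\p}{\partial}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Sect}[1]{\par\bigskip\stepcounter{section}\noindent
  \textbf{\Roman{section}. #1}\par\nopagebreak\medskip}
\newcommand{\Sub}[1]{\par\medskip\noindent\textbf{#1}\par\nopagebreak\medskip}

\begin{document}

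\begin{center}
\textbf{\large A SHORT PROOF OF EXPONENTIAL BLOW-UP FOR TWISTED\\[2pt]
NEMATIC LIQUID CRYSTAL FLOWS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
\textbf{ABSTRACT:} Chen, Kim and Yu studied twisted $m$-equivariant solutions of the
simplified Ericksen--Leslie system with $|m|\ge3$ and twist rate $\mu$. They proved that
solutions starting near a concentrated harmonic map are global and shrink onto the
$x_3$-axis at the rate $e^{-\mu^2t/m^2}$. We give a short self-contained proof of their
theorem, with the same hypotheses and conclusions. The proof follows two $\rL^2$-distances
of the director field, one to the family of harmonic maps and one to the north pole. The
first controls the perturbation. The second satisfies an identity from which the fluid
drops out, and this identity gives the rate. No Hasimoto transform, perturbation equation
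or modulation estimate is needed.
\end{quote}

\Sect{INTRODUCTION}
\Sub{I.1. BACKGROUND AND MOTIVATION}

In the simplified Ericksen--Leslie model of Lin \cite{L}, a nematic liquid crystal in
$\R^3$ is described by a director $\phi$ with values in $\bS^2$, a velocity $u$ and a
pressure $\mathrm p$. They obey
\begin{equation}\label{EL}
\left\{
\begin{aligned}
&\p_t\phi+u\cdot\nabla\phi-\Delta\phi=|\nabla\phi|^2\phi,\\
&\p_tu+u\cdot\nabla u-\Delta u=-\nabla\mathrm p-\nabla\cdot(\nabla\phi\odot\nabla\phi),
\qquad \nabla\cdot u=0,
\end{aligned}\right.
\end{equation}
where $(\nabla\phi\odot\nabla\phi)_{jk}=\ip{\p_j\phi}{\p_k\phi}$. A survey is given in
\cite{LW}, and finite time singularities are constructed in \cite{HLLW,LLWWZ}.

Chen, Kim and Yu \cite{CKY} discovered that a twist along the $x_3$-axis produces a
singularity at $t=\infty$. Let $(r,\theta,x_3)$ be cylindrical coordinates with frame
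$\be_r,\be_\theta,\be_3$, and let $\rR y=\be_3\times y$. For an integer $m$ and a twist
rate $\mu>0$, their ansatz is
\begin{equation}\label{ansatz}
u=\frac{W(r,t)}{r}\,\be_\theta+V(r,t)\,\be_3,\qquad
\phi=e^{\mu x_3\rR}\psi,\qquad \psi=e^{m\theta\rR}\varphi(r,t).
\end{equation}
From now on $\nabla$ and $\Delta$ act on $\R^2$. Under \eqref{ansatz}, the system
\eqref{EL} becomes
\begin{equation}\label{red}
\left\{
\begin{aligned}
&\p_t\varphi+\Big(\frac{mW}{r^2}+\mu V\Big)\rR\varphi
=\Delta\varphi+|\p_r\varphi|^2\varphi
+\Big(\frac{m^2}{r^2}+\mu^2\Big)\big[\rR^2\varphi+|\rR\varphi|^2\varphi\big],\\
&\p_tW=\p_{rr}W-r^{-1}\p_rW-m\ip{\Delta\varphi}{\rR\varphi},\\
&\p_tV=\Delta V-\mu\ip{\Delta\varphi}{\rR\varphi}.
\end{aligned}\right.
\end{equation}
Without twist, equivariant solutions near a harmonic map of high enough degree do not
concentrate. This is shown in \cite{CY} for the liquid crystal flow and in \cite{GGT,GNT}
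for the harmonic map heat flow. With twist they concentrate exponentially fast \cite{CKY}.
The purpose of this article is to give a simpler proof of that result.

\Sub{I.2. MAIN RESULT}

We first fix notation. The harmonic map profile and the Oseen vortex are
\[
\bh=(\bh_1,0,\bh_3)^t,\quad
\bh_1(\rho)=\frac{2}{\rho^{|m|}+\rho^{-|m|}},\quad
\bh_3(\rho)=\frac{\rho^{|m|}-\rho^{-|m|}}{\rho^{|m|}+\rho^{-|m|}},\qquad
W^{os}=\omega\big(1-e^{-r^2/(4t+r_0^2)}\big),
\]
with $\omega\in\R$ and $r_0>0$. We write $A\lesssim B$ if $A\le CB$ with $C$ depending
only on $m,\mu,\omega,r_0$. Unmarked integrals and the norms $\|\cdot\|_p$ are taken on
$\R^2$ with the measure $\mathrm dx/2\pi$. For a function of $r$ this measure is
$r\dd r$, and for a function of $\rho$ we likewise use $\rho\dd\rho$. The space $X$ of
complex functions of $\rho$ is defined by the norm
$\|z\|_X^2=\|\p_\rho z\|_2^2+\|z/\rho\|_2^2$.

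Given $\Theta\in\R$, $\sigma>0$ and $z=z_1+iz_2$ with $|z|\le1$, we set
\begin{equation}\label{dec}
\varphi[\Theta,\sigma,z](r)=e^{\Theta\rR}
\big\{(1+\gamma)\bh+z_1\be_2+z_2\,\bh\times\be_2\big\}(\rho),
\qquad \rho=\frac r\sigma,\quad \gamma=\sqrt{1-|z|^2}-1,
\end{equation}
where $\be_2=(0,1,0)^t$. The parameters are selected by the condition
\begin{equation}\label{orth}
\int_0^\infty z\,\bh_1\,\rho\dd\rho=0.
\end{equation}

\begin{thm}[{\cite[Theorem 1.1]{CKY}}]\label{main}
Let $|m|\ge3$, $\mu>0$, $\varepsilon\in(0,1)$, and put $\kappa=\mu^2/m^2$. There is
$\delta_*=\delta_*(m,\mu,\omega,r_0,\varepsilon)>0$ with the following property. Let
$W_{in}=W^{os}(\cdot,0)+W^*_{in}$ and
$\varphi_{in}=\varphi[\Theta_{in},\sigma_{in},z_{in}]$, where $z_{in}$ satisfies
\eqref{orth} and $\|z_{j,in}\|_\infty<1/2$ for $j=1,2$. Assume that
\begin{equation}\label{small}
\delta:=\|z_{in}\|_X+\|z_{in}\|_2+\|V_{in}\|_2+\|W^*_{in}/r\|_2+\sigma_{in}<\delta_*.
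\end{equation}

\noindent(i). The system \eqref{red} has a classical solution on $[0,\infty)$ with data
$(W_{in},V_{in},\varphi_{in})$. There are $\rC^1$ functions $\Theta,\sigma$ on
$[0,\infty)$ such that $\varphi(\cdot,t)=\varphi[\Theta(t),\sigma(t),z(\cdot,t)]$, where
$z(\cdot,t)\in X\cap\rL^2$ satisfies \eqref{orth} and
\[
\int_0^\infty e^{2\kappa t}\,\|z(\cdot,t)\|_X^2\dd t\lesssim1.
\]

\noindent(ii). One can write $W=W^{os}+W_1^*+W_2^*$ and $V=V_1+V_2$ so that, for all
$t>0$,
\[
\|V_1\|_\infty^2+\|W_1^*/r^2\|_\infty\lesssim t^{-1},\qquad
\|V_2\|_2+\|W_2^*/r\|_2\lesssim(1+t)^{-1}.
\]

\noindent(iii). For all $t\ge0$,
\[
(1-\varepsilon)\,e^{-\kappa t}\sigma_{in}\le\sigma(t)\le
(1+\varepsilon)\,e^{-\kappa t}\sigma_{in}.
\]
In particular $\varphi$ blows up at $t=\infty$.
\end{thm}

\noindent Here a classical solution is smooth for $t>0$ and attains its data in the
energy norm; see Sect.~II.1.

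\Sub{I.3. SOME REMARKS ON THE PROOF}

\noindent\textit{I. The two distances.}
Let $\Psi=e^{(m\theta+\Theta)\rR}\bh(r/\sigma)$ and $\xi=\psi-\Psi$. Condition
\eqref{orth} says that $\xi$ is $\rL^2$-orthogonal to the family of harmonic maps at
$\Psi$. Hence $\Theta'$ and $\sigma'$ do not occur in the derivative of $\|\xi\|_2^2$. To
find $\sigma$ we use the mass $M=\|\psi-\be_3\|_2^2$. By the triangle inequality,
$M^{1/2}$ is a fixed multiple of $\sigma$ up to an error $\|\xi\|_2$. The fluid only
rotates $\psi$ about $\be_3$, so it does not occur in $M'$. We show that $M'+2\kappa M$
is bounded by $\sigma^4$ and by the quantities which $\|\xi\|_2^2$ dissipates. The rate
follows by one integration.

\medskip\noindent\textit{II. Comparison with the original proof.}
The only earlier proof known to us is the one in \cite{CKY}. It derives an equation for
the generalized Hasimoto transform \cite{CSU} of $\varphi$ and another for $z$, and it
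estimates $\Theta'$ and $\sigma'/\sigma+\kappa$ from the modulation equations. Its
bootstrap uses two exponential weights in succession and carries the decay of $V_2$ as a
hypothesis. None of these steps is needed here. The decay of the fluid is proved once,
for the whole velocity, after the bootstrap has been closed. We also include proofs of
local existence and coercivity, for which \cite{CKY} refers to other papers.

\medskip\noindent\textit{III. Ideas taken from earlier work.}
Lemma \ref{energy} is a version of the energy law in \cite{CKY}, and Lemma \ref{dist} is
the counterpart of the estimate of $\sigma^2\|z\|_2^2$ in \cite[Sect.~III.4]{CKY}. We
also follow \cite{CKY} in separating the linear part of the velocity and in applying
Schonbek's Fourier splitting \cite{S} to the rest. The decomposition
\eqref{dec}--\eqref{orth} and the coercivity in Lemma \ref{coer} are due to Gustafson,
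Kang and Tsai \cite{GKT1,GKT2}, as is the use of an existence time governed by the scale
of a nearby harmonic map. Lemma \ref{local} uses Kato's method \cite{K}. The identity
\eqref{excess} is known from rigidity estimates for harmonic maps, see for instance
\cite{BMS}, and \eqref{BP} is the Belavin--Polyakov inequality \cite{BP}. In the physics
of magnetic skyrmions $M$ is, up to a factor, the total spin. It appears as a measure of
size in formal studies of collapse such as \cite{DCG}. Our contribution is to combine the
mass law of Lemma \ref{mass} with the distance estimate, in place of modulation theory.
No result of these papers is assumed below.

\Sub{I.4. ORGANIZATION OF THE ARTICLE}

Sect.~II puts \eqref{red} in vector form and proves local existence and coercivity.
Sect.~III contains three differential inequalities, for the energy, the distance and the
mass. They are integrated in Sect.~IV to give Theorem \ref{main}.

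\Sect{EQUATIONS AND PRELIMINARY RESULTS}

The change $(m,W,\omega)\mapsto(-m,-W,-\omega)$ preserves \eqref{red}, so we assume
$m\ge3$. The profile satisfies $\rho\bh_1'=-m\bh_1\bh_3$ and $\rho\bh_3'=m\bh_1^2$. The
map $\Psi=\Psi^{\Theta,\sigma}=e^{(m\theta+\Theta)\rR}\bh(r/\sigma)$ is smooth,
$\Psi-\be_3$ lies in every $\rH^k(\R^2)$, and
\begin{equation}\label{harm}
-\Delta\Psi=|\nabla\Psi|^2\Psi,\qquad |\nabla\Psi|^2=\frac{2m^2\bh_1^2}{r^2},\qquad
\int|\nabla\Psi|^2=4m.
\end{equation}
Since $|\Psi-\be_3|=2(1+\rho^{2m})^{-1/2}$ and $m\ge3$, there is $c_m>0$ such that
\begin{equation}\label{size}
\|\Psi-\be_3\|_2=c_m\sigma,\qquad \|\Psi-\be_3\|_1\lesssim\sigma^2.
\end{equation}

\Sub{II.1. VECTOR FORM AND LOCAL EXISTENCE}

We call a map $e^{m\theta\rR}\varphi(r)$ \emph{equivariant} and a field
$f(r)\be_\theta+g(r)\be_3$ a \emph{swirl}. Put
\[
D=(\p_1,\p_2,\mu\rR),\qquad K=\frac mr\,\be_\theta+\mu\be_3,\qquad
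\cT=\Delta\psi+\mu^2\rR^2\psi+|D\psi|^2\psi .
\]
For $\psi,u$ as in \eqref{ansatz} we have $u\cdot D\psi=(u\cdot K)\rR\psi$ and
$\ip{\cT}{\rR\psi}=\ip{\Delta\psi}{\rR\psi}=\ip{\Delta\varphi}{\rR\varphi}$. Therefore
\eqref{red} is the system
\begin{equation}\label{sys}
\p_t\psi+(u\cdot K)\rR\psi=\cT,\qquad \p_tu-\Delta u=-\ip{\cT}{\rR\psi}K .
\end{equation}
The force has divergence form. Let $S[\psi]_{jk}=\ip{\p_j\psi}{D_k\psi}$ for $j\le2$,
$k\le3$. Taking the divergence in $j$,
\[
\nabla\cdot S[\psi]=\ip{\Delta\psi}{\rR\psi}K
+\Big(\ip{\Delta\psi}{\p_r\psi}+\tfrac12\p_r|\nabla\psi|^2\Big)\be_r .
\]
Let $\bP$ act as the Leray projection on the horizontal components and as the identity on
the third. It fixes swirls and annihilates the fields $f(r)\be_r$, which are gradients.
Hence
\begin{equation}\label{stress}
\bP\nabla\cdot S[\psi]=\ip{\cT}{\rR\psi}K,\qquad\text{and, by \eqref{harm},}\qquad
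\bP\nabla\cdot S[\Psi]=0 .
\end{equation}

The swirl $u^{os}=(W^{os}/r)\be_\theta$ solves the heat equation, and it is bounded with
all its derivatives on $\R^2\times[0,\infty)$. We write $u^*=u-u^{os}$. Let
$\cH=(\rH^1\cap\rC_0)\times\rL^2$, where $\rC_0$ is the space of continuous functions
vanishing at infinity, with the supremum norm. A \emph{solution on $[t_0,T)$} consists of
an equivariant $\bS^2$-valued $\psi$ and a swirl $u$ which satisfy \eqref{sys} and
\[
(\psi-\be_3,u^*)\in\rC([t_0,T);\cH)\cap\rC^\infty((t_0,T);\rH^k)\quad\text{for all }k.
\]
This regularity justifies the integrations by parts in Sect.~III.

\begin{lemma}\label{local}
There is $\eta>0$, and for each $\sigma_0\in(0,1)$ there is $\tau>0$, such that the
following holds. Let $t_0\ge0$, let $\psi_0$ be equivariant and $\bS^2$-valued, and let
$u_0$ be a swirl. Suppose that
\[
\big\|\big(\psi_0-\Psi^{\Theta,\sigma},\,u_0-u^{os}(t_0)\big)\big\|_\cH\le\eta
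\qquad\text{for some }\Theta\in\R,\ \sigma\in[\sigma_0,1].
\]
Then there is a solution on $[t_0,t_0+\tau)$ with data $(\psi_0,u_0)$. If the data are
the value at $t_0$ of a solution which starts before $t_0$, the two solutions agree as
long as both exist.
\end{lemma}

\begin{proof}[\bf Proof]
We freeze $\Psi$ and measure time from $t_0$. By \eqref{stress}, the unknown
$y=(\zeta,w)=(\psi-\Psi,u^*)$ must solve
\[
(\p_t-\Delta)y=(N_1,\bP\nabla\cdot N_2),\qquad
N_1=\Delta\Psi+\mu^2\rR^2\psi+|D\psi|^2\psi-u\cdot D\psi,\qquad N_2=-S[\psi].
\]
Here $N=(N_1,N_2)$ is a polynomial in $\zeta,\nabla\zeta,w$. The terms of degree two in
$(\nabla\zeta,w)$ are $|\nabla\zeta|^2(\Psi+\zeta)$, $w\cdot\nabla\zeta$ and
$\ip{\p_j\zeta}{\p_k\zeta}$. All other terms have lower degree. They define a bounded
Lipschitz map from the unit ball of $\cH$ to $\rL^2$, with a constant $C_{\sigma_0}$.

Let $\tau\le1$. Let $Y$ be the space of $y\in\rC([0,\tau];\cH)$ for which
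$t^{1/4}(\nabla\zeta,w)$ belongs to $\rC([0,\tau];\rL^4)$ and vanishes at $t=0$. Its norm
is the sum of the two supremum norms. On the ball of radius $a\le1$ in $Y$, H\"older's
inequality gives
\[
t^{1/2}\|N(y)\|_2\le Ca^2+C_{\sigma_0}\tau^{1/2},\qquad
t^{1/2}\|N(y)-N(\tilde y)\|_2\le\big(Ca+C_{\sigma_0}\tau^{1/2}\big)\|y-\tilde y\|_Y,
\]
with $C$ independent of $\sigma_0$. We use the heat kernel bounds
\begin{equation}\label{heat}
\|\nabla^je^{t\Delta}f\|_p\le Ct^{-\frac{j+1}2+\frac1p}\|f\|_2,
\qquad j=0,1,\quad 2\le p\le\infty .
\end{equation}
They show that the free evolution of the data has $Y$-norm at most $C\eta$. The Duhamel
integral has $Y$-norm at most $C\sup_tt^{1/2}\|N\|_2$, because
$\int_0^t(t-s)^{-1/2}s^{-1/2}\dd s$ and $t^{1/4}\int_0^t(t-s)^{-3/4}s^{-1/2}\dd s$ are
finite constants. Choose first $a$, then $\eta<a$, and last $\tau$ small. Only $\tau$
depends on $\sigma_0$. The Duhamel map is then a contraction of the ball. It preserves
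the class of pairs with $\zeta$ equivariant and $w$ a swirl, so the fixed point lies in
this class.

Locally uniformly in $t>0$ we have $N\in\rL^2$, so Duhamel's formula gives
$(\nabla\zeta,w)\in\rH^s$ for all $s<1$. If $(\nabla\zeta,w)\in\rH^s$ for all $s<k$,
where $k\ge1$, the same holds for $N$ by the Sobolev product rules on $\R^2$. Duhamel's
formula then raises $k$ to $k+1$. Thus $y$ lies in every $\rH^k$ for $t>0$, and time
regularity follows from the equation.

The function $g=|\psi|^2-1$ vanishes initially and solves
$(\p_t-\Delta)g=2|D\psi|^2g-u\cdot\nabla g$. The estimates above give
$\|(g,0)\|_Y\le(Ca+C_{\sigma_0}\tau^{1/2})\|(g,0)\|_Y$. Hence $g=0$, if $a$ and $\tau$
were chosen small enough.

Finally, a solution which starts before $t_0$ is smooth at $t_0$. It therefore lies in
the contraction ball on a short interval, and there it equals the fixed point. Afterwards
both solutions are smooth. Smooth solutions are unique forward in time, by \eqref{heat}
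and because $N$ is locally Lipschitz from $\rH^3\times\rH^2$ to $\rH^2$.
\end{proof}

\Sub{II.2. COERCIVITY OF THE ENERGY EXCESS}

Let $\psi$ be equivariant and $\bS^2$-valued, and put
\[
\xi=\psi-\Psi,\qquad Q=\int|\nabla\psi|^2-4m .
\]
Since $|\psi|=|\Psi|=1$, we have the pointwise identities
\begin{equation}\label{chord}
\ip{\xi}{\psi}=-\ip{\xi}{\Psi}=\tfrac12|\xi|^2,\qquad
\xi_3=\ip{\xi}{\be_3-\Psi}-\tfrac12|\xi|^2 .
\end{equation}
If $\xi\in\rH^1$, testing \eqref{harm} with $\xi$ gives
\begin{equation}\label{excess}
\int\ip{\nabla\Psi}{\nabla\xi}=-\frac12\int|\nabla\Psi|^2|\xi|^2,\qquad\text{hence}\qquad
Q=B(\xi):=\int|\nabla\xi|^2-|\nabla\Psi|^2|\xi|^2 .
\end{equation}
The vectors $\ff_1=e^{(m\theta+\Theta)\rR}\be_2$ and
$\ff_2=e^{(m\theta+\Theta)\rR}(\bh\times\be_2)$ form an orthonormal frame of
$T_\Psi\bS^2$. Their third components are $0$ and $\bh_1$, and
\begin{equation}\label{frame}
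\p_r\ff_1=0,\qquad r\p_r\ff_2=-m\bh_1\Psi,\qquad
\p_\Theta\Psi=\bh_1\ff_1,\qquad \sigma\p_\sigma\Psi=-m\bh_1\ff_2 .
\end{equation}
Formula \eqref{dec} reads $\xi=\xi^\top+\gamma\Psi$ with $\xi^\top=z_1\ff_1+z_2\ff_2$,
and \eqref{orth} is equivalent to
\begin{equation}\label{orth2}
\int\ip{\xi}{\p_\Theta\Psi}=\int\ip{\xi}{\sigma\p_\sigma\Psi}=0 .
\end{equation}

\begin{lemma}\label{coer}
(a). Let $\varphi=\varphi[\Theta,\sigma,z]$ with $z\in X\cap\rL^2$ and $|z|\le1/2$. Then
$\xi\in\rH^1\cap\rC_0$, $\xi$ vanishes at $r=0$, and
\[
\|\xi\|_2\le2\sigma\|z\|_2,\qquad \|\xi\|_\infty+\|\nabla\xi\|_2\lesssim\|z\|_X .
\]
(b). There is $\epsilon_0=\epsilon_0(m)\in(0,1/2)$ such that, if $\xi\in\rH^1\cap\rC_0$
satisfies \eqref{orth2} and $\|\xi\|_\infty\le\epsilon_0$, then $\varphi$ has the form in
(a) and
\begin{equation}\label{coercive}
\|\xi\|_\infty^2+\|\nabla\xi\|_2^2\lesssim\|z\|_X^2\lesssim Q .
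\end{equation}
\end{lemma}

\begin{proof}[\bf Proof]
(a). In the variable $s=\log\rho$, the space $X$ is $\rH^1(\R)$. So $z$ is continuous,
vanishes at both ends, and $\|z\|_\infty\le\|z\|_X$. By \eqref{frame},
$|\p_r\xi^\top|^2=|\p_rz|^2+m^2\bh_1^2z_2^2/r^2$. Also
$|\rR\xi^\top|^2=|z|^2-\bh_1^2z_2^2$. Using $|\gamma|\le|z|^2$ and
$|\p_r\gamma|\lesssim|z||\p_rz|$ for the normal part, we get
\begin{equation}\label{grad}
|\nabla\xi^\top|^2=|\p_rz|^2+\frac{m^2}{r^2}|z|^2,\qquad
\|\nabla(\gamma\Psi)\|_2+\|\gamma\Psi/r\|_2\lesssim\|z\|_\infty\|z\|_X .
\end{equation}
Together with $|\xi|\le2|z|$, this proves (a).

(b). Put $z_j=\ip{\xi}{\ff_j}$. Then $|z|\le|\xi|$, and \eqref{dec} holds because
$\ip{\psi}{\Psi}>0$. We have $z\in X$, since
\[
|z|\le|\rR\xi|+\bh_1|\xi|,\qquad m|\rR\xi|\le r|\nabla\xi|,\qquad
|\p_rz|\le|\nabla\xi|+m\bh_1|\xi|/r .
\]
By \eqref{excess}, \eqref{grad} and $|\nabla\Psi|\lesssim1/r$, we have
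$Q=B(\xi^\top)+O(\epsilon_0\|z\|_X^2)$. It remains to show
$\|z\|_X^2\lesssim B(\xi^\top)$. Since $\bh_1=1/\cosh ms$ and $\bh_3=\tanh ms$, an
integration by parts gives
\[
B(\xi^\top)=\int_\R|\p_sz|^2+m^2(1-2\bh_1^2)|z|^2\dd s=\int_\R|g|^2\dd s,
\qquad g:=\p_sz+m\bh_3z .
\]
Solving for $z$, we find a constant $c$ such that
\[
z=c\,\bh_1+\tilde z,\qquad \tilde z(s)=\int_0^s\frac{\cosh ms'}{\cosh ms}\,g(s')\dd s' .
\]
The kernel is at most $2e^{-m|s-s'|}$. Young's inequality and the equation
$\p_s\tilde z=g-m\bh_3\tilde z$ give $\|\tilde z\|_X^2\lesssim B(\xi^\top)$. Finally
\eqref{orth} gives
$|c|\,\|\bh_1\|_2^2\le\|\tilde z\|_\infty\|\bh_1\|_1\lesssim\|\tilde z\|_X$.
\end{proof}

\Sect{ESTIMATES OF ENERGY, DISTANCE AND MASS}

Throughout this section $(\psi,u)$ is a solution on $[0,T)$, and $\Theta,\sigma$ are
$\rC^1$ functions of time. We assume that $\sigma\le1$ and that
$\xi=\psi-\Psi^{\Theta,\sigma}$ satisfies \eqref{orth2} and
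\begin{equation}\tag{A.1}\label{A1}
\|\xi\|_\infty+\sigma^{-1}\|\xi\|_2+\|u^*\|_2<\epsilon_0 .
\end{equation}
The constant $\epsilon_0(m)$ will be decreased once, in Lemma \ref{dist}. In particular
\eqref{coercive} holds, and by \eqref{size},
\begin{equation}\label{Rpsi}
|\rR\psi|\le1,\qquad \|\rR\psi\|_2\le\|\psi-\be_3\|_2\lesssim\sigma .
\end{equation}

The fluid acts on $\psi$ only through $u\cdot K$, and one bound on this function will
suffice. A swirl $w=f\be_\theta+g\be_3$ satisfies $|f|/r=|\p_\theta w|/r\le|\nabla w|$
and $|g|\le1+|w|^2$. Moreover $|W^{os}|/r^2\le|\omega|/r_0^2$. With Ladyzhenskaya's
inequality $\|w\|_4^2\lesssim\|w\|_2\|\nabla w\|_2$ we obtain, whenever $\|w\|_2\le1$,
\begin{equation}\label{rot}
|(u^{os}+w)\cdot K|\lesssim1+b_w,\qquad b_w:=|\nabla w|+|w|^2,\qquad
\|b_w\|_2\lesssim\|\nabla w\|_2 .
\end{equation}

\Sub{III.1. ENERGY ESTIMATE}

We split $u^*=u_1^*+u_2^*$ with $u_1^*=e^{t\Delta}u^*(0)$. Both parts are swirls, and we
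define $W_j^*,V_j$ by $u_j^*=(W_j^*/r)\be_\theta+V_j\be_3$. The energy identity for the
heat equation and \eqref{heat} give
\begin{equation}\label{lin}
\|u_1^*(t)\|_2^2+2\int_0^t\|\nabla u_1^*\|_2^2\dd s=\|u^*(0)\|_2^2\le1,\qquad
\|u_1^*\|_\infty^2+\|\nabla u_1^*\|_\infty\lesssim t^{-1}.
\end{equation}

\begin{lemma}\label{energy}
The energy $E=Q+\mu^2\|\rR\psi\|_2^2+\|u_2^*\|_2^2$ satisfies
\[
E'+2\|\nabla u_2^*\|_2^2\lesssim
\begin{cases}
\sigma^2+\|\nabla u_1^*\|_2^2&\text{for }t>0,\\
\sigma^2&\text{for }t\ge1.
\end{cases}
\]
\end{lemma}

\begin{proof}[\bf Proof]
The field $U=u^{os}+u_1^*$ solves the heat equation, and $\ip{\psi}{\p_t\psi}=0$. So
\eqref{sys} gives
\begin{align*}
\frac12\ddt\|D\psi\|_2^2&=-\int\ip{\cT}{\p_t\psi}
=-\|\cT\|_2^2+\int(u\cdot K)\ip{\cT}{\rR\psi},\\
\frac12\ddt\|u_2^*\|_2^2&=-\|\nabla u_2^*\|_2^2-\int(u_2^*\cdot K)\ip{\cT}{\rR\psi}.
\end{align*}
Since $E=\|D\psi\|_2^2-4m+\|u_2^*\|_2^2$, the sum of these identities is
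\[
\frac12E'+\|\nabla u_2^*\|_2^2=-\|\cT\|_2^2+\int(U\cdot K)\ip{\cT}{\rR\psi}
\le\frac14\|(U\cdot K)\rR\psi\|_2^2 .
\]
Now apply \eqref{Rpsi}, and \eqref{rot} with $w=u_1^*$. For $t\ge1$ use also that
$\|b_w\|_\infty\lesssim1$, by \eqref{lin}.
\end{proof}

\Sub{III.2. THE DISTANCE TO THE HARMONIC MAPS}

\begin{lemma}\label{dist}
If $\epsilon_0$ is small enough, then for $t>0$,
\[
\ddt\|\xi\|_2^2+\mu^2\|\xi\|_2^2+Q\lesssim\sigma^2\big(\sigma^2+\|\nabla u^*\|_2^2\big).
\]
\end{lemma}

\begin{proof}[\bf Proof]
By \eqref{orth2} we have $\int\ip{\xi}{\p_t\Psi}=0$. Since
$\rR^2\psi+|\rR\psi|^2\psi=\psi_3\be_3-\psi_3^2\psi$, it follows that
\[
\frac12\ddt\|\xi\|_2^2=\int\ip{\xi}{\Delta\psi+|\nabla\psi|^2\psi}
+\mu^2\int\ip{\xi}{\psi_3\be_3-\psi_3^2\psi}-\int(u\cdot K)\ip{\xi}{\rR\psi}.
\]
By \eqref{chord} and \eqref{excess}, the first integral equals
\[
-Q+\frac12\int\big(|\nabla\psi|^2-|\nabla\Psi|^2\big)|\xi|^2
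\le-Q+\|\xi\|_\infty^2\Big(\|\nabla\Psi\|_2\|\nabla\xi\|_2+\tfrac12\|\nabla\xi\|_2^2\Big)
\le-(1-C\epsilon_0)Q,
\]
where the last step uses \eqref{coercive}. For the second integral, note that
\[
1-\tfrac12(\psi_3+\psi_3^2)\le\tfrac32(1-\psi_3)\le\tfrac32\big(|\Psi-\be_3|+\epsilon_0\big).
\]
Hence, by \eqref{chord},
\[
\ip{\xi}{\psi_3\be_3-\psi_3^2\psi}
=\psi_3\ip{\xi}{\be_3-\Psi}-\tfrac12(\psi_3+\psi_3^2)|\xi|^2
\le-\big(1-\tfrac32\epsilon_0\big)|\xi|^2+2|\xi||\Psi-\be_3| .
\]
In the third integral,
$|\ip{\xi}{\rR\psi}|=|\ip{\xi}{\rR\Psi}|\le|\xi||\Psi-\be_3|$. We collect these bounds and
use \eqref{rot} with $w=u^*$, followed by \eqref{size} and \eqref{coercive}. For small
$\epsilon_0$ this gives
\[
\frac12\ddt\|\xi\|_2^2+\frac34\big(Q+\mu^2\|\xi\|_2^2\big)
\lesssim\|\xi\|_\infty\int(1+b_{u^*})|\Psi-\be_3|
\lesssim Q^{1/2}\big(\sigma^2+\sigma\|\nabla u^*\|_2\big).
\]
Young's inequality completes the proof.
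\end{proof}

\Sub{III.3. THE DISTANCE TO THE NORTH POLE}

The next lemma identifies the rate $\kappa=\mu^2/m^2$.

\begin{lemma}\label{mass}
For $t>0$, the mass $M=\|\psi-\be_3\|_2^2=2\int(1-\psi_3)$ satisfies
\[
|M'+2\kappa M|\lesssim Q+\|\xi\|_2^2+\sigma^4 .
\]
\end{lemma}

\begin{proof}[\bf Proof]
The vectors $\rR\psi$ and $\rR^2\psi$ are horizontal, so by \eqref{sys},
\[
\p_t\psi_3=\Delta\psi_3+|\nabla\psi|^2\psi_3+\mu^2(1-\psi_3^2)\psi_3 .
\]
The function $1-\psi_3=\frac12|\psi-\be_3|^2$ is integrable with all its derivatives.
Thus $\int\Delta\psi_3=0$ and
\begin{equation}\label{masslaw}
\frac12M'+\kappa M=-\int|\nabla\psi|^2\psi_3+\int P(\psi_3),\qquad
P(y):=2\kappa(1-y)-\mu^2(1-y^2)y .
\end{equation}

We have
$|\p_r\psi_3|=|\ip{\p_r\psi}{\be_3-\psi_3\psi}|\le|\p_r\psi||\rR\psi|$ and
$|\nabla\psi|^2=|\p_r\psi|^2+m^2|\rR\psi|^2/r^2$. Therefore
\begin{equation}\label{BP}
J:=|\nabla\psi|^2-\frac{2m}{r}\,\p_r\psi_3\ge0 .
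\end{equation}
As $\psi_3$ runs from $-1$ at $r=0$ to $1$ at $r=\infty$, we get $\int J=Q$ and
$\int_0^\infty\psi_3\,\p_r\psi_3\dd r=0$. So the first integral in \eqref{masslaw} obeys
\[
\Big|\int|\nabla\psi|^2\psi_3\Big|=\Big|\int J\psi_3\Big|\le Q .
\]

For the second, we integrate by parts using $\rho\bh_3'=m\bh_1^2$ and
$\rho(\bh_1^2)'=-2m\bh_1^2\bh_3$:
\[
\int_0^\infty(1-\bh_3)\,\rho\dd\rho=\frac m2\|\bh_1\|_2^2,\qquad
\int_0^\infty\bh_1^2\bh_3\,\rho\dd\rho=\frac1m\|\bh_1\|_2^2 .
\]
Hence $\int P(\Psi_3)=\sigma^2(\kappa m-\mu^2/m)\|\bh_1\|_2^2=0$. Since $P$ is Lipschitz
on $[-1,1]$, \eqref{chord}, \eqref{size} and \eqref{coercive} give
\[
\Big|\int P(\psi_3)\Big|\lesssim\|\xi_3\|_1
\le\|\xi\|_\infty\|\Psi-\be_3\|_1+\|\xi\|_2^2\lesssim Q+\sigma^4+\|\xi\|_2^2 .\qedhere
\]
\end{proof}

\Sect{PROOF OF THE MAIN THEOREM}

\begin{proof}[\bf Proof of Theorem \ref{main}]
The constants $\eta$ and $\epsilon_0$ are now fixed, and we take $\delta_*\le1/2$ small
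in terms of them. By \eqref{small}, Lemma \ref{coer}(a) and \eqref{excess}, at $t=0$ we
have
\begin{equation}\label{init}
\|(\xi,u^*)\|_\cH\lesssim\delta,\qquad \|\xi\|_2\le2\delta\sigma_{in},\qquad
E\lesssim\delta^2 .
\end{equation}
Lemma \ref{local} gives a solution, which we extend to a maximal interval $[0,T^*)$.

\medskip\noindent\textbf{Step 1. Choice of the parameters.}
Put $\beta=(\Theta,\log\sigma)$, and let $G(t,\beta)\in\R^2$ be the pair of integrals in
\eqref{orth2}, with $\xi=\psi(t)-\Psi^{\Theta,\sigma}$. The derivative
$\p_t\psi=\cT-u\cdot D\psi$ is continuous on $[0,T^*)$ with values in $\rH^{-1}+\rL^1$,
and $\Psi-\be_3$ depends smoothly on $\beta$ in $\rH^1\cap\rC_0$. Hence $G$ is $\rC^1$ up
to $t=0$. By \eqref{frame} and $\|\p_\beta^2\Psi\|_2\lesssim\sigma$,
\[
\p_\beta G=-\sigma^2\|\bh_1\|_2^2\operatorname{diag}(1,m^2)+O(\sigma\|\xi\|_2).
\]
So there is $\epsilon_1=\epsilon_1(m)>0$ such that
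$|(\p_\beta G)^{-1}|\lesssim\sigma^{-2}$ whenever $\|\xi\|_2<\epsilon_1\sigma$. Let
$\mathcal O$ be the relatively open set of $(t,\beta)\in[0,T^*)\times\R^2$ at which
\eqref{A1} holds together with
\begin{equation}\tag{A.2}\label{A2}
\tfrac12\sigma_{in}<e^{\kappa t}\sigma<2\sigma_{in},\qquad \|\xi\|_2<\epsilon_1\sigma .
\end{equation}
By \eqref{orth} and \eqref{init}, the point $(0,\Theta_{in},\log\sigma_{in})$ is a zero of
$G$ in $\mathcal O$. The implicit function theorem gives a $\rC^1$ branch $(t,\beta(t))$
of zeros in $\mathcal O$ starting there. Let $[0,T)$ be its maximal interval. The
hypotheses of Sect.~III hold on $[0,T)$.

\medskip\noindent\textbf{Step 2. Improvement of \eqref{A1} and \eqref{A2}.}
Let $t<T$. By \eqref{A2}, $\int_0^t\sigma^2\dd s\lesssim\sigma_{in}^2\le\delta^2$. We
integrate Lemma \ref{energy} and use \eqref{lin} and \eqref{init}, which gives
\begin{equation}\label{one}
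E(t)+\|u^*(t)\|_2^2+\int_0^t\big(\sigma^2+\|\nabla u^*\|_2^2\big)\dd s\lesssim\delta^2 .
\end{equation}
Next we multiply Lemma \ref{dist} by $e^{2\kappa t}$ and integrate. Since
$2\kappa\le\mu^2/2$ and $e^{2\kappa t}\sigma^2\le4\sigma_{in}^2$, \eqref{init} and
\eqref{one} give
\begin{equation}\label{two}
e^{2\kappa t}\|\xi(t)\|_2^2+\int_0^te^{2\kappa s}\big(Q+\|\xi\|_2^2\big)\dd s
\lesssim\delta^2\sigma_{in}^2 .
\end{equation}
Last, we multiply Lemma \ref{mass} by $e^{2\kappa t}$ and integrate. By \eqref{one} and
\eqref{two},
\[
\big|e^{\kappa t}M(t)^{1/2}-M(0)^{1/2}\big|^2\le\big|e^{2\kappa t}M(t)-M(0)\big|
\lesssim\delta^2\sigma_{in}^2 .
\]
The triangle inequality and \eqref{size} give $|M^{1/2}-c_m\sigma|\le\|\xi\|_2$. We use
this at the times $0$ and $t$, and recall that $\|\xi\|_\infty^2+\|\nabla\xi\|_2^2\lesssim
Q\le E$. Together with \eqref{one} and \eqref{two}, we arrive at
\begin{equation}\label{three}
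\Big|\frac{e^{\kappa t}\sigma(t)}{\sigma_{in}}-1\Big|+\frac{\|\xi\|_2}{\sigma}
+\|(\xi,u^*)\|_\cH\le C_*\delta\qquad\text{on }[0,T),
\end{equation}
where $C_*$ depends only on $m,\mu,\omega,r_0$. We require
$C_*\delta_*\le\frac12\min\{\varepsilon,\epsilon_0,\epsilon_1,\eta\}$.

\medskip\noindent\textbf{Step 3. Global existence and proof of (i), (iii).}
Suppose $T<T^*$. On $[0,T)$ the scale $\sigma$ stays in a compact subset of $(0,1]$, so
$\beta'=-(\p_\beta G)^{-1}\p_tG$ is bounded. Thus $\beta$ has a limit at $T$. The limit
point is a zero of $G$, and it lies in $\mathcal O$ by \eqref{three}. The implicit
function theorem extends the branch past $T$, a contradiction. Hence $T=T^*$.

Suppose $T^*<\infty$, and let $\tau$ be given by Lemma \ref{local} for
$\sigma_0=\frac12\sigma_{in}e^{-\kappa T^*}$. By \eqref{three}, that lemma applies at
every $t_0\in(0,T^*)$. Taking $t_0>T^*-\tau$ extends the solution past $T^*$, again a
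contradiction. Hence $T=T^*=\infty$.

Part (i) now follows from Lemma \ref{coer}(b) and \eqref{two}, and the bounds in (iii)
follow from \eqref{three}. Since $\varphi_3=-1$ at $r=0$ and $|\varphi_3|\le1/2$ at
$r=\sigma$, we also have $\|\p_r\varphi\|_\infty\ge1/(2\sigma)\to\infty$.

\medskip\noindent\textbf{Step 4. Proof of (ii).}
The bounds on $V_1$ and $W_1^*$ follow from \eqref{lin}, because $|V_1|\le|u_1^*|$ and
$|W_1^*|/r^2\le|\nabla u_1^*|$. Since $\|V_2\|_2^2+\|W_2^*/r\|_2^2\le E\lesssim1$, it
remains to prove $E\lesssim t^{-2}$ for $t\ge1$.

By \eqref{sys} and \eqref{stress},
\[
\p_tu_2^*-\Delta u_2^*=-\bP\nabla\cdot F,\qquad u_2^*(0)=0,\qquad F:=S[\psi]-S[\Psi].
\]
Here $\|F\|_1\lesssim(\|D\psi\|_2+\|D\Psi\|_2)\|D\xi\|_2\lesssim Q^{1/2}+\|\xi\|_2$. So
$\int_0^\infty\|F\|_1\dd t\lesssim1$, by \eqref{two} and the Cauchy--Schwarz inequality.
Duhamel's formula then bounds the Fourier transform:
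$|\widehat{u_2^*}(k,t)|\lesssim|k|$. Splitting the frequencies at $|k|^2=3/t$, we obtain
from Plancherel's theorem
\[
\frac3t\|u_2^*\|_2^2\le\|\nabla u_2^*\|_2^2+\frac Ct\int_{|k|^2\le3/t}|k|^2\dd k
\le\|\nabla u_2^*\|_2^2+Ct^{-3}.
\]
With Lemma \ref{energy} and \eqref{Rpsi}, this gives for $t\ge1$
\[
(t^3E)'=t^3\Big(E'+\frac3t\|u_2^*\|_2^2\Big)+3t^2\big(Q+\mu^2\|\rR\psi\|_2^2\big)
\lesssim1+t^3(\sigma^2+Q).
\]
By \eqref{A2} and \eqref{two}, $\int_1^\infty t^3(\sigma^2+Q)\dd t\lesssim1$. Integrating
from $1$ to $t$ yields $t^3E(t)\lesssim t$, as required.
\end{proof}

\end{document}
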